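\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aloc}{\mathcal A^{\rm loc}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\idty}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of bulk gap stability]{A short proof of bulk gap stability for frustration-free quantum spin systems}
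\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nachtergaele, Sims, and Young on the stability of the bulk gap of frustration-free spin systems with local topological quantum order. In the frame of the spectral flow, the derivative of the Hamiltonian with respect to the coupling is a finite sum of quasi-local terms, each having the unperturbed ground state as an eigenvector. We bound these terms by the unperturbed energy directly, without decomposing them into a local interaction. The proof needs less decay than the original, both in the topological order condition and in the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

A weak perturbation of the interaction of a quantum spin system has a norm proportional to the volume, so ordinary perturbation theory cannot decide whether it closes a spectral gap. Yarotsky settled the question for the AKLT chain \cite{Yar}. For commuting Hamiltonians with topological order, stability was proved by Bravyi, Hastings, and Michalakis \cite{BHM}, and Bravyi and Hastings then found a shorter proof \cite{BH}. Michalakis and Zwolak extended it to frustration-free models with local topological quantum order (LTQO) \cite{MZ}; see also \cite{Has19,NSY22}. Other methods apply to weakly interacting fermions \cite{DS}, weakly coupled spins \cite{FP}, and stabilizer codes \cite{DKLOR}.

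Edge modes can close the gap of every large finite system while the bulk stays gapped. Nachtergaele, Sims, and Young \cite{NSY} proved a stability theorem that allows for this. They assume a gap for the GNS Hamiltonian of the infinite system and let the finite-volume gaps vanish like a power of the size. For a recent application to two-dimensional AKLT models, see \cite{JNY}. The purpose of this paper is to give a simpler proof of their theorem.

The proofs in \cite{BH,MZ,Has19,NSY22,NSY} follow a common plan. The Hamiltonian $H_0+sV$ is conjugated by the unitary $U(s)$ of the spectral flow. An energy filter is applied to all of its terms, including those of $H_0$, and the outcome is compared term by term with the case $s=0$. The difference is rebuilt as a strictly local interaction that annihilates the local ground spaces. Finally, a relative bound is proved for such interactions. In infinite volume $H_0$ is an unbounded infinite sum, and filtering it requires a series of convergence lemmas and of estimates that decay away from the support of $V$ \cite[Sections 3.3 and 4.1]{NSY}.

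We keep the spectral flow and replace the later steps by two observations. The first is that one should differentiate in $s$ before decomposing anything. If $\cF_s$ denotes the filter, then
\begin{equation}\label{intro}
\frac{d}{ds}\,U(s)^*(H_0+sV)U(s)=U(s)^*\cF_s(V)U(s).
\end{equation}
The right side has one term for each term of $V$. Thus the terms of $H_0$ are never filtered, and there is nothing to compare. As long as the gap is open, each term on the right is a constant plus a quasi-local operator $Y_x$ that annihilates the unperturbed ground state. The second observation is that $|Y_x|$ annihilates this state too. Applying LTQO to $|Y_x|$ and using the triangle inequality in $\ell^2$ gives $\sum_x|Y_x|\le\beta H_0$. This takes the place of \cite[Sections 4.2 and 5.1]{NSY}. Integrating \eqref{intro} then shows that the gap shrinks at most by the factor $1-\beta|s|$.

Most of the tools are borrowed. The spectral flow is the quasi-adiabatic evolution of Hastings and Wen \cite{HW}, in the form of \cite{BMNS}. The filter goes back to Hastings \cite{Has06} and Kitaev \cite{Kit}. The commutator formula behind \eqref{intro} is familiar from many-body adiabatic theory, see e.g.\ \cite{BDF}. The continuity argument in $s$ and the idea of telescoping over local ground state projections come from \cite{BH}, and the use of the local gaps follows \cite{MZ,NSY}. We describe locality by superpolynomial tails, as in \cite{BH,KS}. The only locality estimate we need is proved in full below, by the Lieb--Robinson iteration \cite{LR} and a truncation of the range as in \cite{FGCG,MKN}. Our contribution is the use of \eqref{intro} and of $|Y_x|$ to shorten the stability argument. A preprint of Teufel on the bulk gap of spin chains is mentioned in \cite{DFP}; we have not seen it and make no comparison with it.

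\section{Setup and main results}

\subsection{Setup and notation}

Let $(\Gamma,d)$ be a metric space whose closed balls satisfy $|b_x(r)|\le\kappa r^\nu$ for $r\ge1$. Each site carries a full matrix algebra. For finite $X\subset\Gamma$, $\cA_X$ is the tensor product of these algebras over $X$. The union of the $\cA_X$ is $\Aloc$, and its norm completion is $\cA$. The letter $\Lambda$ always denotes a finite subset of $\Gamma$.

Let $\Pi_{x,r}:\cA\to\cA_{b_x(r)}$ be the normalized partial trace. It is a projection of norm one that preserves adjoints. In particular,
\begin{equation}\label{best}
\|A-\Pi_{x,r}A\|\le2\|A-B\|\quad\text{for all }B\in\cA_{b_x(r)}.
\end{equation}
We write $O(r^{-\infty})$ for a quantity that is at most $C_pr^{-p}$ for every $p$ and all $r\ge1$. Consider observables $A_x\in\cA$ that are labeled by sites and may depend on further parameters, such as $\Lambda$, $s$, or $t$. We call the family \emph{localized} if
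\begin{equation}\label{localized}
\|A_x\|\le C\quad\text{and}\quad\|A_x-\Pi_{x,r}A_x\|=O(r^{-\infty}),
\end{equation}
with constants that depend neither on $x$ nor on the further parameters.

\begin{assumption}[Initial interaction]\label{ass:h}
There is an $R\ge0$ such that $0\le h_x\in\cA_{b_x(R)}$ for all $x\in\Gamma$, and $\sup_x\|h_x\|<\infty$. The state $\omega_0$ on $\cA$ is frustration-free: $\omega_0(h_x)=0$ for all $x$.
\end{assumption}

Let $H_\Lambda$ be the sum of the $h_x$ with $x\in\Lambda$ and $\supp h_x\subset\Lambda$, and let $P_\Lambda\in\cA_\Lambda$ be the projection onto its kernel. Then $P_{\Lambda'}\le P_\Lambda$ whenever $\Lambda\subset\Lambda'$. We abbreviate $P_{x,n}=P_{b_x(n)}$.

We use the following textbook facts \cite[Proposition 5.3.19 and Theorem 6.2.4]{BR2}. Set $\delta_0(A)=\sum_x[h_x,A]$ for $A\in\Aloc$. The closure of $i\delta_0$ generates a strongly continuous group of automorphisms of $\cA$. Let $(\cH,\pi_0,\Omega)$ be the GNS triple of $\omega_0$. As $\cA$ is simple, $\pi_0$ is isometric, and we omit it from the notation. The dynamics is implemented on $\cH$ by a self-adjoint operator $H_0\ge0$, the GNS Hamiltonian. The subspace $\Aloc\Omega$ is a core for $H_0$, and on it $H_0A\Omega=\delta_0(A)\Omega$.

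Since $h_x\Omega=0$, we have $H_0\psi=\sum_xh_x\psi$ on this core. It follows that
\begin{equation}\label{sumh}
\sum_{x\in\Gamma}\ip{\psi}{h_x\psi}\le\ip{\psi}{H_0\psi}\quad\text{for all }\psi\in\dom H_0,
\end{equation}
because the inequality for each finite partial sum extends from the core to the domain.

\subsection{Main results}

Let $n_0$ be the least positive integer with $n_0\ge R$.

\begin{assumption}[Bulk gap]\label{ass:gap}
The number $\gamma_0=\inf(\spec H_0\setminus\{0\})$ is positive.
\end{assumption}

\begin{assumption}[Local gaps]\label{ass:local}
There are constants $c,\zeta,\gamma_1>0$ and $\alpha\ge0$, and finite sets $\Lambda(x,n)\supset b_x(n)$ for $x\in\Gamma$ and integers $n\ge n_0$, such that
\[
\spec H_{\Lambda(x,n)}\subset\{0\}\cup[\gamma_1n^{-\alpha},\infty).
\]
For each such $n$, $\Gamma$ has a partition into at most $cn^\zeta$ classes such that $\Lambda(x,n)\cap\Lambda(y,n)=\emptyset$ for distinct $x,y$ in the same class.
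\end{assumption}

\begin{assumption}[LTQO]\label{ass:ltqo}
There are $q>\zeta+\alpha$ and a function $G_0(n)\le C(1+n)^{-q}$ such that, for all $x\in\Gamma$, all integers $n\ge k\ge0$, and all $A\in\cA_{b_x(k)}$,
\[
\|P_{x,n}AP_{x,n}-\omega_0(A)P_{x,n}\|\le\|A\|(1+k)^\nu G_0(n-k).
\]
\end{assumption}

As observed in \cite{NSY}, LTQO makes the ground state of $H_0$ unique.

\begin{prop}\label{prop:unique}
Under Assumptions \ref{ass:h} and \ref{ass:ltqo}, $\ker H_0=\mathbb C\Omega$.
\end{prop}

\begin{proof}
Let $\psi\in\ker H_0$ be orthogonal to $\Omega$. By \eqref{sumh}, every $P_{x,n}$ fixes $\psi$ and $\Omega$. So for $A\in\Aloc$ we have $\ip{\psi}{A\Omega}=\ip{\psi}{P_{x,n}AP_{x,n}\Omega}$, which tends to $\omega_0(A)\ip{\psi}{\Omega}=0$ as $n\to\infty$. Hence $\psi=0$.
\end{proof}

In particular $\gamma_0<\infty$, except in the trivial case $\cH=\mathbb C\Omega$, which we disregard.

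\begin{assumption}[Short-range perturbation]\label{ass:phi}
For $x\in\Gamma$ and integers $n\ge R$, we are given $\Phi(x,n)=\Phi(x,n)^*\in\cA_{b_x(n)}$ with $\|\Phi(x,n)\|\le C_p(1+n)^{-p}$ for every $p$.
\end{assumption}

For $s\in\bR$ define
\[
v_x^\Lambda=\sum_{n\ge R:\ b_x(n)\subset\Lambda}\Phi(x,n),\qquad
V_\Lambda=\sum_{x\in\Lambda}v_x^\Lambda,\qquad
H(\Lambda,s)=H_0+sV_\Lambda,
\]
and $E(\Lambda,s)=\inf\spec H(\Lambda,s)$. The family $v_x^\Lambda$ is localized, and $v_x^\Lambda=0$ for $x\notin\Lambda$.

\begin{thm}[Stability uniformly in the perturbed region]\label{thm:finite}
Let Assumptions \ref{ass:h}--\ref{ass:ltqo} and \ref{ass:phi} hold, and let $0<\gamma<\gamma_0$. There is an $s_0(\gamma)>0$, depending only on $\gamma$, $\kappa$, $\nu$, and the constants in the assumptions, such that for every finite $\Lambda$ and $|s|<s_0(\gamma)$, $E(\Lambda,s)$ is a simple eigenvalue and
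\[
\spec H(\Lambda,s)\subset\{E(\Lambda,s)\}\cup[E(\Lambda,s)+\gamma,\infty).
\]
\end{thm}

The system perturbed on all of $\Gamma$ is described by
\[
\delta_s(A)=\sum_{x\in\Gamma}[h_x+sv_x,A]\quad\text{for }A\in\Aloc,
\qquad\text{where } v_x=\sum_{n\ge R}\Phi(x,n).
\]
A state $\omega$ is a ground state of $\delta_s$ if $\omega(A^*\delta_s(A))\ge0$ for all $A\in\Aloc$. The next theorem involves the limit $\alpha_s$, as $\Lambda\uparrow\Gamma$, of the spectral flows of the Hamiltonians $H(\Lambda,s)$. We construct this automorphism in Section \ref{sec:flow}.

\begin{thm}[Stability of the bulk gap]\label{thm:infinite}
In the situation of Theorem \ref{thm:finite}, let $|s|<s_0(\gamma)$. Then $\omega_s=\omega_0\circ\alpha_s$ is a ground state of $\delta_s$, and
\begin{equation}\label{gapineq}
\omega_s(A^*\delta_s(A))\ge\gamma\left(\omega_s(A^*A)-|\omega_s(A)|^2\right)
\quad\text{for all }A\in\Aloc.
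\end{equation}
The GNS Hamiltonian of $\omega_s$ has a one-dimensional kernel and no spectrum in $(0,\gamma)$.
\end{thm}

\begin{remk}
These statements contain the two stability theorems of \cite[Section 2.2]{NSY}. There it is assumed that $\sum_nn^qG_0(n)<\infty$ for some $q>2(\nu+\zeta+\alpha)$, which implies the decay in Assumption \ref{ass:ltqo}, and that $\|\Phi(x,n)\|\le\|\Phi\|e^{-an^\theta}$ with $a,\theta>0$, which implies Assumption \ref{ass:phi}. The other hypotheses are the same.
\end{remk}

\section{Quasi-locality and the spectral flow}

\subsection{A propagation estimate}

Let $g_y(t)$ be a localized family of self-adjoint observables, norm continuous in $t$ on an interval containing $0$. We say that $g$ \emph{generates} the automorphisms $\sigma_t$ of $\cA$ if $\sigma_0=\mathrm{id}$ and
\[
\frac{d}{dt}\sigma_t(A)=i\sigma_t\Big(\sum_{y\in\Gamma}[g_y(t),A]\Big)
\quad\text{for all }A\in\Aloc.
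\]
We approximate $\sigma_t$ by a finite-range evolution in a ball.

\begin{lemma}\label{lem:prop}
Let $g$ generate $\sigma$, and let $A_x$ be a localized family. Let $r\ge1$, $\ell=r^{1/(\nu+3)}$, and $|t|\le\ell$. Define $B(u)\in\cA_{b_x(2r)}$ by
\begin{equation}\label{Bode}
B'(u)=-i[G(u),B(u)],\qquad B(t)=\Pi_{x,\ell}A_x,\qquad
G(u)=\sum_{y\in b_x(r)}\Pi_{y,\ell}\,g_y(u).
\end{equation}
Then $\|\sigma_t(A_x)-B(0)\|=O(r^{-\infty})$. The constants depend only on $\kappa$, $\nu$, and the constants in \eqref{localized} for the two families.
\end{lemma}

\begin{proof}
We take $t\ge0$; negative $t$ is treated in the same way. Write $\hat g_y=\Pi_{y,\ell}\,g_y$, and let $J$ bound all $\|g_y(u)\|$ and $\|A_x\|$. Then $\|B(u)\|\le J$. For integers $m\ge0$ and $0\le u\le t$, put
\[
a_m(u)=\sup\big\{\|[B(u),T]\| :\ T\in\cA_{b_y(\ell)},\ \|T\|\le1,\ d(x,y)\ge3m\ell\big\},
\]
with $\sup\emptyset=0$. Let $m\ge1$ and let $y$ and $T$ be as in this supremum. Then $F(u)=[B(u),T]$ vanishes at $u=t$, and the Jacobi identity gives
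\[
F'=-i[G,F]+i[B,[G,T]].
\]
The first term generates a unitary conjugation, so $\|F(u)\|\le\int_u^t\|[B,[G,T]]\|$. Only sites $z\in b_y(2\ell)$ contribute to $[G,T]$. They satisfy $d(x,z)\ge3(m-1)\ell$, and hence
\[
\|[B,[\hat g_z,T]]\|\le2\|[B,\hat g_z]\|+2J\|[B,T]\|\le4Ja_{m-1}.
\]
Thus $a_m(u)\le\lambda\int_u^ta_{m-1}$ with $\lambda=4J\kappa(2\ell)^\nu$. Starting from $a_0\le2J$, we get
\[
a_m(u)\le2J(\lambda t)^m/m!\le2J(e\lambda t/m)^m.
\]
Now fix $m=\lfloor r/(3\ell)\rfloor=\lfloor\ell^{\nu+2}/3\rfloor$. Since $\lambda t\le C\ell^{\nu+1}$, we have $a_m\le2J\,2^{-m}$ for large $r$. So $a_m=O(r^{-\infty})$.

Next, $\frac{d}{du}\sigma_u(B(u))=i\sigma_u\big(\sum_y[g_y,B]-[G,B]\big)$. Write $d_y=d(x,y)$. If $d_y>4r$, then $B$ commutes with $\cA_{b_y(d_y/2)}$. The norm of the derivative is therefore at most
\[
2J\sum_{d_y\le4r}\|g_y-\hat g_y\|
+\sum_{r<d_y\le4r}Ja_m
+2J\sum_{d_y>4r}\|g_y-\Pi_{y,d_y/2}\,g_y\|.
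\]
Each sum is $O(r^{-\infty})$, because balls grow polynomially and $\ell$ is a fixed power of $r$. Integrate over $0\le u\le t\le\ell$, and add the error $\|A_x-B(t)\|=O(r^{-\infty})$.
\end{proof}

Call $f:\bR\to\bR$ a \emph{weight} if $\int(1+|t|)^p|f(t)|\,dt<\infty$ for every $p$.

\begin{cor}\label{cor:loc}
\emph{(i)} Let $g$ generate $\sigma$, and let $A_x$ be localized. Then the family $\sigma_t(A_x)$, $|t|\le1$, is localized. If $\sigma_t$ is defined for all $t\in\bR$ and $f$ is a weight, then $\int f(t)\sigma_t(A_x)\,dt$ is localized.

\emph{(ii)} Let $g^n$ generate $\sigma^n$ and be localized uniformly in $n$. If $g^n_y(t)$ converges as $n\to\infty$ for all $y$ and $t$, then $\sigma^n_t(A)$ converges for all $t$ and all $A\in\cA$.
\end{cor}

\begin{proof}
(i) Combine the lemma with \eqref{best}. In the integral, the times $|t|>\ell$ contribute $O(r^{-\infty})$ in norm.

(ii) By density we may assume that $A$ is local. For fixed $r$, the solutions of \eqref{Bode} satisfy $\|B^n(0)-B^{n'}(0)\|\le2\|A\|\,\big|\int_0^t\|G^n-G^{n'}\|\,du\big|$, which tends to zero as $n,n'\to\infty$ by dominated convergence. The error in the lemma tends to zero as $r\to\infty$, uniformly in $n$. So $\sigma^n_t(A)$ is a Cauchy sequence.
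\end{proof}

\begin{remk}\label{rem:core}
The interaction $h+s\Phi$ has a strongly continuous infinite-volume dynamics whose generator extends $i\delta_s$ \cite[Section III]{NSY19}. The last sentence of Theorem \ref{thm:infinite} uses the standard fact that $\Aloc$ is a core for this generator, which we can now check under Assumption \ref{ass:phi}. Fix $x$. The observables with $\|A-\Pi_{x,r}A\|=O(r^{-\infty})$ form a dense subspace, which is invariant under the dynamics by Lemma \ref{lem:prop}. For such $A$ the sequence $\delta_s(\Pi_{x,n}A)$ is Cauchy, since $\delta_s$ has norm at most $Cn^\nu$ on $\cA_{b_x(n)}$. So this subspace lies in the domain of the closure of $\delta_s$, and a dense invariant subspace of the domain of a generator is a core \cite[Corollary 3.1.7]{BR1}.
\end{remk}

\subsection{Weighted integrals and the spectral flow}\label{sec:flow}

Fix $\gamma\in(0,\gamma_0)$ and a weight $w$ whose Fourier transform $\hat w(E)=\int w(t)e^{itE}dt$ satisfies
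\begin{equation}\label{what}
\hat w(0)=1,\qquad\hat w(E)=0\quad\text{for }|E|\ge\gamma.
\end{equation}
One can take for $\hat w$ a smooth, real, even bump function. The function $w_\gamma$ of \cite{BMNS}, which is the one used in \cite{NSY}, is also admissible.

Since $V_\Lambda\in\cA$, the formula $\tau^{\Lambda,s}_t(A)=e^{itH(\Lambda,s)}Ae^{-itH(\Lambda,s)}$ defines a strongly continuous group of automorphisms of $\cA$, generated by $g_y=h_y+sv_y^\Lambda$ \cite[Section 5.4.1]{BR2}. For $|s|\le1$ and $A\in\cA$ set
\begin{equation}\label{FG}
\cF^\Lambda_s(A)=\int_\bR w(t)\,\tau^{\Lambda,s}_t(A)\,dt,\qquad
\cG^\Lambda_s(A)=\int_\bR w(t)\int_t^0\tau^{\Lambda,s}_u(A)\,du\,dt.
\end{equation}
By Fubini's theorem, $\cG^\Lambda_s(A)=\int W(u)\tau^{\Lambda,s}_u(A)\,du$, where $W(u)=-\int_u^\infty w$ for $u>0$ and $W(u)=\int_{-\infty}^uw$ for $u<0$. The function $W$ is again a weight. Both maps preserve adjoints. They are norm continuous in $s$, since Duhamel's formula gives $\|\tau^{\Lambda,s}_t-\tau^{\Lambda,s'}_t\|\le2|t||s-s'|\|V_\Lambda\|$.

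The \emph{spectral flow} is $\alpha^\Lambda_s(A)=U(\Lambda,s)^*AU(\Lambda,s)$, where the unitaries $U(\Lambda,s)\in\cA$ solve
\begin{equation}\label{Uode}
\frac{d}{ds}U(\Lambda,s)=-iD(\Lambda,s)U(\Lambda,s),\qquad
U(\Lambda,0)=\idty,\qquad D(\Lambda,s)=\cG^\Lambda_s(V_\Lambda).
\end{equation}

\begin{prop}\label{prop:flow}
\emph{(i)} The self-adjoint observables
\[
X_x(\Lambda,s)=\alpha^\Lambda_s\big(\cF^\Lambda_s(v_x^\Lambda)\big)
\]
form a localized family, uniformly in $\Lambda$ and $|s|\le1$.

\emph{(ii)} For $|s|\le1$ there is an automorphism $\alpha_s$ such that $\alpha^{\Lambda_n}_s(A)\to\alpha_s(A)$ for all $A\in\cA$ and every sequence $(\Lambda_n)$ that eventually contains each finite set.
\end{prop}

\begin{proof}
(i) By Corollary \ref{cor:loc}(i), the families $\cF^\Lambda_s(v_y^\Lambda)$ and $\cG^\Lambda_s(v_y^\Lambda)$ are localized. The second one generates $\alpha^\Lambda$, so the corollary applies once more.

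(ii) We have $v_y^{\Lambda_n}\to v_y$. By Corollary \ref{cor:loc}(ii), $\tau_t^{\Lambda_n,s}(v_y^{\Lambda_n})$ converges. By dominated convergence, so does $\cG^{\Lambda_n}_s(v_y^{\Lambda_n})$, and by the corollary again, so does $\alpha^{\Lambda_n}_s(A)$. The inverses converge as well, because $u\mapsto(\alpha^\Lambda_s)^{-1}\circ\alpha^\Lambda_{s-u}$ is generated by $-\cG^\Lambda_{s-u}(v_y^\Lambda)$. Hence the limit is an automorphism. Interlacing two sequences shows that it does not depend on $(\Lambda_n)$.
\end{proof}

\section{The Hamiltonian in the frame of the spectral flow}

In this section $\Lambda$ is fixed and suppressed in the notation, and $|s|\le1$. Put
\[
K(s)=U(s)^*H(s)U(s).
\]
The following identity does not require a gap.

\begin{prop}\label{prop:identity}
The operator $K(s)$ has domain $\dom H_0$, and
\begin{equation}\label{identity}
K(s)=H_0+\int_0^s\sum_{x\in\Lambda}X_x(u)\,du.
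\end{equation}
\end{prop}

\begin{proof}
By \eqref{FG}, $\tau^s_\epsilon(D(s))=\int w(t)\int_{t+\epsilon}^{\epsilon}\tau^s_u(V)\,du\,dt$. This is differentiable in norm at $\epsilon=0$, with derivative $V-\cF_s(V)$. For $\psi\in\dom H_0=\dom H(s)$, differentiate the relation $e^{i\epsilon H(s)}D(s)\psi=\tau^s_\epsilon(D(s))e^{i\epsilon H(s)}\psi$ at $\epsilon=0$. By Stone's theorem, $D(s)\psi\in\dom H_0$ and
\begin{equation}\label{commutator}
i[H(s),D(s)]\psi=\big(V-\cF_s(V)\big)\psi.
\end{equation}
In particular, $[H_0,D(s)]=[H(s),D(s)]-s[V,D(s)]$ is bounded and norm continuous in $s$. So $D(s)$ is a norm-continuous family of bounded operators on the Banach space $\cD=\dom H_0$ with the graph norm. The linear equation \eqref{Uode} therefore has an invertible solution among the bounded operators on $\cD$. By uniqueness, this solution is the restriction of $U(s)$. Thus $U(s)\cD=\cD$, and for $\psi\in\cD$ the map $s\mapsto U(s)\psi$ is differentiable in $\cD$. The product rule and \eqref{commutator} give
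\[
\frac{d}{ds}K(s)\psi=U(s)^*\big(V-i[H(s),D(s)]\big)U(s)\psi
=U(s)^*\cF_s(V)U(s)\psi=\sum_{x\in\Lambda}X_x(s)\psi.\qedhere
\]
\end{proof}

Let $\Delta(s)$ be the difference between the second and the first min-max values of $H(s)$ \cite[Theorem XIII.1]{RS}. The inequality $\Delta(s)\ge\gamma$ says precisely that $E(s)$ is a simple eigenvalue and that the rest of the spectrum lies in $[E(s)+\gamma,\infty)$. Each min-max value is Lipschitz in $s$ with constant $\|V\|$, so $\Delta$ is continuous. By Proposition \ref{prop:unique}, $\Delta(0)=\gamma_0$.

\begin{lemma}\label{lem:eigen}
Suppose that $\Delta(u)\ge\gamma$ for all $u$ in the closed interval between $0$ and $s$. Then, for these $u$, $\Omega$ is the ground state of $K(u)$ and an eigenvector of every $X_x(u)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the normalized ground state of $H(u)$. By \eqref{what} and the spectral theorem,
\[
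\cF_u(v^\Lambda_x)\psi=\hat w\big(H(u)-E(u)\big)v^\Lambda_x\psi=\ip{\psi}{v^\Lambda_x\psi}\,\psi.
\]
Conjugating by $U(u)$, we see that the self-adjoint operator $X_x(u)$ commutes with the rank-one ground state projection $P(u)$ of $K(u)$. It remains to show that $P(u)$ is constant.

By \eqref{identity}, $K(u)-H_0$ is continuously differentiable in norm, and its derivative $K'(u)=\sum_xX_x(u)$ commutes with $P(u)$. Differentiating the Riesz formula for $P(u)$, with the contour held fixed, gives
\[
P'(u)=\frac1{2\pi i}\oint_{|z-E(u)|=\gamma/2}(z-K(u))^{-1}K'(u)(z-K(u))^{-1}\,dz.
\]
All three factors commute with $P(u)$. On the range of $P(u)$ the integrand is a constant multiple of $(z-E(u))^{-2}$. On the kernel of $P(u)$ it is holomorphic inside the contour. Hence $P'(u)=0$.
\end{proof}

\section{A form bound and the proofs of Theorems \ref{thm:finite} and \ref{thm:infinite}}

\subsection{The form bound}

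Apart from Proposition \ref{prop:unique}, the next result is the only place where LTQO and the local gaps are used.

\begin{prop}\label{prop:form}
Let $Y_x$ be a localized family of self-adjoint observables with $Y_x\Omega=0$. Then
\[
\sum_x|\ip{\psi}{Y_x\psi}|\le\beta\ip{\psi}{H_0\psi}\quad\text{for all }\psi\in\dom H_0,
\]
where $\beta\in(0,\infty)$ depends only on the constants in \eqref{localized} and in Assumptions \ref{ass:local} and \ref{ass:ltqo}.
\end{prop}

\begin{proof}
Let $n\ge n_0$. By Assumption \ref{ass:local},
\[
\idty-P_{x,n}\le\idty-P_{\Lambda(x,n)}\le\gamma_1^{-1}n^\alpha H_{\Lambda(x,n)}.
\]
A given $h_y$ occurs in $H_{\Lambda(x,n)}$ only if $y\in\Lambda(x,n)$, and hence for at most one $x$ in each class of the partition. So \eqref{sumh} yields
\begin{equation}\label{count}
\sum_x\|(\idty-P_{x,n})\psi\|^2\le c\gamma_1^{-1}n^{\zeta+\alpha}\ip{\psi}{H_0\psi}.
\end{equation}

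Next we show that $S_x=|Y_x|^{1/2}$ is small on the range of $P_{x,n}$. Choose $\epsilon\in(0,1)$ such that $p:=q-\epsilon\nu>\zeta+\alpha$. Let $k=\lfloor n^\epsilon\rfloor$ and $Z=\Pi_{x,k}Y_x$. Operator monotonicity of the square root implies $\|\sqrt a-\sqrt b\|\le\|a-b\|^{1/2}$ for $a,b\ge0$. Therefore
\[
\eta:=\big\||Y_x|-|Z|\big\|\le\|Y_x^2-Z^2\|^{1/2}=O(n^{-\infty}).
\]
Since $|Y_x|\Omega=0$, we have $\omega_0(|Z|)\le\eta$. Assumption \ref{ass:ltqo}, applied to $|Z|\in\cA_{b_x(k)}$, now gives
\begin{equation}\label{small}
\|S_xP_{x,n}\|^2=\big\|P_{x,n}|Y_x|P_{x,n}\big\|
\le2\eta+\|Y_x\|(1+k)^\nu G_0(n-k)\le Cn^{-p}.
\end{equation}

Finally, write $P^j_x=P_{x,2^jn_0}$ for $j\ge0$, and $P^{-1}_x=\idty$. These projections decrease in $j$, and $\|S_xP^j_x\|\to0$. Hence
\[
S_x=\sum_{j\ge0}S_x(P^{j-1}_x-P^j_x)=\sum_{j\ge0}S_xP^{j-1}_x(\idty-P^j_x).
\]
By \eqref{small}, and by the boundedness of $S_x$ when $j=0$, we have $\|S_xP^{j-1}_x\|\le C2^{-jp/2}$. The triangle inequality in $\ell^2(\Gamma)$ and \eqref{count} give
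\begin{align*}
\Big(\sum_x\|S_x\psi\|^2\Big)^{1/2}
&\le C\sum_{j\ge0}2^{-jp/2}\Big(\sum_x\|(\idty-P^j_x)\psi\|^2\Big)^{1/2}\\
&\le C'\sum_{j\ge0}2^{-j(p-\zeta-\alpha)/2}\,\ip{\psi}{H_0\psi}^{1/2}.
\end{align*}
The series converges, and $|\ip{\psi}{Y_x\psi}|\le\ip{\psi}{|Y_x|\psi}=\|S_x\psi\|^2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:flow}(i), the observables
\[
Y_x(\Lambda,u)=X_x(\Lambda,u)-\omega_0(X_x(\Lambda,u))\idty
\]
satisfy \eqref{localized} with constants independent of $\Lambda$ and of $|u|\le1$. No gap was needed for this. Let $\beta$ be the number that Proposition \ref{prop:form} associates with these constants, and set
\[
s_0(\gamma)=\min\Big\{1,\ \frac{\gamma_0-\gamma}{\beta\gamma_0}\Big\}.
\]

Fix $\Lambda$. Suppose that $|s|<s_0(\gamma)$ and that $\Delta\ge\gamma$ on the closed interval between $0$ and $s$. By Lemma \ref{lem:eigen}, $Y_x(\Lambda,u)\Omega=0$ on that interval, and $E(\Lambda,s)=\ip{\Omega}{K(s)\Omega}$. Subtracting from \eqref{identity} its expectation in $\Omega$, we obtain
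\[
K(s)-E(\Lambda,s)=H_0+\int_0^s\sum_{x\in\Lambda}Y_x(\Lambda,u)\,du.
\]
Proposition \ref{prop:form} gives $K(s)-E(\Lambda,s)\ge(1-\beta|s|)H_0$ on $\dom H_0$. By the min-max principle,
\begin{equation}\label{improve}
\Delta(s)\ge(1-\beta|s|)\gamma_0>\gamma.
\end{equation}

Recall that $\Delta$ is continuous and $\Delta(0)=\gamma_0>\gamma$. If $\Delta$ took the value $\gamma$ in $(-s_0(\gamma),s_0(\gamma))$, then \eqref{improve} would apply at such a point of least modulus, a contradiction. So $\Delta>\gamma$ on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Theorem \ref{thm:finite} and Lemma \ref{lem:eigen}, $\psi=U(\Lambda,s)\Omega$ is the ground state of $H(\Lambda,s)$. It represents the state $\omega^\Lambda_s=\omega_0\circ\alpha^\Lambda_s$. For $A\in\Aloc$ put $\delta^\Lambda_s(A)=\delta_0(A)+s[V_\Lambda,A]$. Differentiating $e^{it(H(\Lambda,s)-E(\Lambda,s))}A\psi=\tau^{\Lambda,s}_t(A)\psi$ at $t=0$ shows that $A\psi\in\dom H_0$ and
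\[
\big(H(\Lambda,s)-E(\Lambda,s)\big)A\psi=\delta^\Lambda_s(A)\psi.
\]
Theorem \ref{thm:finite} therefore implies
\[
\omega^\Lambda_s\big(A^*\delta^\Lambda_s(A)\big)
\ge\gamma\left(\omega^\Lambda_s(A^*A)-|\omega^\Lambda_s(A)|^2\right).
\]
As $\Lambda\uparrow\Gamma$, we have $\delta^\Lambda_s(A)\to\delta_s(A)$ in norm by Assumption \ref{ass:phi}, and $\omega^\Lambda_s\to\omega_s$ pointwise on $\cA$ by Proposition \ref{prop:flow}(ii). This proves \eqref{gapineq}. It also shows that $\omega_s$, being the limit of the unique ground states of the $H(\Lambda,s)$, does not depend on the choices made in defining the spectral flow.

The right side of \eqref{gapineq} is non-negative, so $\omega_s$ is a ground state. Let $(\cH_s,\pi_s,\Omega_s)$ be its GNS triple and $H_s$ its GNS Hamiltonian. Then \eqref{gapineq} states that $H_s\ge\gamma(\idty-|\Omega_s\rangle\langle\Omega_s|)$ on $\pi_s(\Aloc)\Omega_s$. By Remark \ref{rem:core} this subspace is a core for $H_s$, so the inequality holds on $\dom H_s$. Since $H_s\Omega_s=0$, the last assertion follows.
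\end{proof}

\end{document}
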